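\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Mf}{\mathcal{M}_{\mathrm f}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}

\title{A short proof of finite time extinction for\\
super-Brownian motion with a stable catalyst}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small\emph{AMS Subject Classification}\quad
Primary 60J80; Secondary 60J55, 60G57, 60K37}

\begin{abstract}
Let $X$ be a super-Brownian motion on $\R$ whose branching rate is a stable
random measure $\Gamma$ of index $0<\gamma<1$. Dawson, Fleischmann and Mueller
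proved that $X$ dies in finite time if its initial measure is finite and
compactly supported. We derive this directly from the log-Laplace equation.
Completing a square bounds the solution by a linear expression with a free
parameter. For a suitable $\Gamma$-dependent value of the parameter, the bound
can be averaged over the catalyst. This gives a scalar recursion, which is
solved by a geometric series. The argument covers every finite initial measure
and bounds the annealed probability of survival until time $t$ by a multiple of
$t^{-(1+\gamma)/(2\gamma)}$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A catalytic branching model involves two substances. One of them, the
\emph{reactant}, diffuses and branches critically. The other, the
\emph{catalyst}, determines where and how fast the branching takes place. See
Klenke \cite{Klenke} for a survey.

With a uniformly spread catalyst, a finite reactant mass disappears in finite
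time. In this note we give a short proof that the same happens for a stable
catalyst, which is carried by a countable set.

\subsection{The model: a stable catalyst on the line}

Let $\Gamma=\sum_i\alpha_i\delta_{b_i}$ be a stable random measure on $\R$ of
index $0<\gamma<1$, and let $X$ be the \emph{super-Brownian motion (SBM) with
catalyst} $\Gamma$. Informally, reactant particles follow independent Brownian
paths, and the branching clock of a particle runs at $\alpha_i$ times the speed
of its local time at $b_i$. The sites $b_i$ are dense, but most of the weights
$\alpha_i$ are tiny.

The model is due to Dawson and Fleischmann \cite{DF91}, and a continuous version
is provided by \cite{DF97}. Dawson, Li and Mueller \cite{DLM} established the
compact support property. \emph{Finite time extinction}, for finite initial
measures of compact support, is the main theorem of Dawson, Fleischmann and
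Mueller \cite{DFM}. Later, Dawson, Fleischmann and M\"orters \cite{DFMo}
described the long-time clumps of $X$ through a Brownian snake and determined
their survival probability.

Our \emph{purpose} is to reprove the theorem of \cite{DFM}; see
Theorem~\ref{T.main} below. It amounts to a bound, uniform in $\theta$, on the
solution $u=u_\theta^\Gamma$ of the formal equation
\begin{equation}\label{formal}
\frac{\partial u}{\partial t}=\frac12\,\Delta u-\Gamma u^2,
\qquad u(0,\cdot)\equiv\theta .
\end{equation}
The authors of \cite{DFM} remark that they see no analytic route to such a
bound. They use the compact support property and a coupling to make the catalyst
periodic, replace it by layers of point catalysts with controlled gaps, and
split the historical process into good and bad paths. The good paths are
compared with Feller's branching diffusion after an individual time change, and
the bad ones are handled by large deviation estimates.

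Our proof needs none of these constructions. It rests on \emph{two
observations}. First, the inequality $u^2\ge\lambda u-\lambda^2/4$ turns
\eqref{formal} into a linear inequality, for any $\lambda>0$. Its Feynman--Kac
weight is $\exp[-\lambda\int\Gamma(\dd b)\,L_s(b)]$, where $L$ is Brownian local
time. Second, if $\lambda$ is inversely proportional to $\Gamma([0,h])$, then
this weight has an upper bound in which \emph{the catalyst does not appear}.
Since $\Gamma$ is stationary, averaging over it now gives a closed recursion for
the mean of $u(t,0)$. Apart from stationarity, all we need to know about
$\Gamma$ is the mean of $1/\Gamma([0,h])$.

\subsection{Sources of the method}

Our linear bound (Lemma~\ref{L.linear}) is an analytic counterpart of the good
and bad paths of \cite{DFM}: its two terms play the roles of the survival
probability of the good paths and of the expected mass of the bad ones. The use
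of infinitely many stages of finite total length also comes from \cite{DFM}. The
identity behind the lemma is a standard Feynman--Kac transformation (see Dynkin
\cite[Section 4.1]{Dynkin94}), which we prove for completeness. The bound itself
can be read as the cost of an exponential strategy in a control problem of the
kind that Schied \cite{Schied} connected with superprocesses. Iterating linear
decay estimates is also a known technique for parabolic equations with
degenerate absorption; see Kondratiev and V\'eron \cite{KV} and Belaud and
Shishkov \cite{BS}.

What we add is the catalyst-dependent choice of $\lambda$, followed by averaging
(Proposition~\ref{P.recursion}). This removes the need for any spatial
localization. The decay rate that comes out of the proof is closely related to
the scaling results of \cite{DF91,DFMo}, and we claim no priority for it.

\subsection{Outline}

Section~\ref{S.model} defines the process and states the theorem. The recursion
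is derived in Section~\ref{S.recursion} and solved in Section~\ref{S.proof},
which completes the proof. Section~\ref{S.further}, which is not needed for the
theorem, applies the same recursion to two other catalysts.

\section{The stable catalyst -- statement of the result}\label{S.model}

Here we fix notation and list what is taken from the literature, namely basic
properties of Brownian local time and the definition of the process.

\subsection{Preliminaries: local times}

The symbol of a probability law also denotes the corresponding expectation. We
write $\Mf$ for the set of finite measures on $\R$, and put
$\langle\mu,f\rangle=\int\mu(\dd b)f(b)$ and $\|\mu\|=\mu(\R)$. A measure $\psi$
on $\R$ is \emph{tempered} if $\int\psi(\dd b)\,(1+b^2)^{-p/2}<\infty$ for some
$p>1$.

Under $\Pi_a$, let $W$ be a standard Brownian motion started at $a\in\R$, with
filtration $(\mathcal F_t)$ and local times $L_t(b)$. The following facts are
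classical \cite[Chapter VI]{RY}.
\begin{description}
\item[(L1)] Almost surely, $(t,b)\mapsto L_t(b)$ is continuous, and each
$L_t(\cdot)$ has compact support.
\item[(L2)] $L_1(0)>0$, $\Pi_0$-almost surely.
\item[(L3)] Under $\Pi_0$, the function $b\mapsto s^{-1/2}L_s(b\sqrt s)$ has the
same law for all $s>0$.
\end{description}
The \emph{collision local time} of $W$ with a tempered measure $\psi$, denoted
by $L_{[W,\psi]}$ in \cite{DFM}, is the additive functional
\begin{equation}\label{K}
K_t:=\int\psi(\dd b)\,L_t(b),\qquad t\ge0 .
\end{equation}
It is finite and continuous by (L1). We write $K(\dd r)$ for its Stieltjes
measure.

\subsection{SBM $X$ with catalyst $\psi$}

Let $\psi$ be tempered. The \emph{SBM with catalyst} $\psi$ is the continuous
$\Mf$-valued Markov process $[X,\,P^\psi_\mu,\,\mu\in\Mf]$ with Laplace
functional
\[
P^\psi_\mu\exp\langle X_t,-\varphi\rangle=\exp\langle\mu,-u(t,\cdot)\rangle
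\]
for bounded measurable $\varphi\ge0$, where $u$ is the unique non-negative
solution of the \emph{log-Laplace equation}
\begin{equation}\label{logL}
u(t,a)=\Pi_a\Big[\varphi(W_t)-\int_0^tK(\dd r)\,u^2(t-r,W_r)\Big],
\qquad t\ge0,\ a\in\R .
\end{equation}
This is the definition used in \cite{DFM}, written in forward time. For the
construction, see \cite{DF91,DF97,Dynkin91}.

We only use constants $\varphi\equiv\theta>0$, and then denote the solution by
$u^\psi_\theta$. Clearly $0\le u^\psi_\theta\le\theta$, and
\begin{equation}\label{survival}
P^\psi_\mu(X_t\ne0)
=\lim_{\theta\uparrow\infty}
\Big(1-\exp\big\langle\mu,-u^\psi_\theta(t,\cdot)\big\rangle\Big).
\end{equation}
Shifting a solution in space gives a solution for the shifted catalyst. So, by
uniqueness,
\begin{equation}\label{shift}
u^\psi_\theta(t,a)=u^{\psi(a+\,\cdot\,)}_\theta(t,0).
\end{equation}
Moreover, $u^\psi_\theta(t,a)$ is jointly measurable in $(\psi,t,a)$. This
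routine point is checked in Remark~\ref{R.measurable}.

\subsection{Main result: extinction in finite time}

Fix $0<\gamma<1$ and $\kappa>0$. The \emph{stable catalyst} $(\Gamma,\bP)$ is
the random measure on $\R$ with
\begin{equation}\label{stable}
\bP\exp\langle\Gamma,-\varphi\rangle
=\exp\Big[-\kappa\int\dd b\;\varphi^\gamma(b)\Big],
\qquad\varphi\ge0\text{ measurable}.
\end{equation}
By this formula, $\Gamma$ is \emph{stationary}, that is, its law is shift
invariant, and it is almost surely tempered (take $p>1/\gamma$). Put
\[
\eta:=\frac{1+\gamma}{2\gamma}\,.
\]

\begin{theorem}[finite time extinction]\label{T.main}
There is a constant $C=C(\gamma,\kappa)$ such that
\begin{equation}\label{rate}
\bP\,P^\Gamma_\mu(X_t\ne0)\le C\,\|\mu\|\,t^{-\eta},
\qquad\mu\in\Mf,\ t>0 .
\end{equation}
In particular, for each $\mu\in\Mf$ and $\bP$-almost all $\Gamma$,
\begin{equation}\label{extinction}
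P^\Gamma_\mu\big(X_t=0\text{ for some }t\big)=1 .
\end{equation}
\end{theorem}

The main theorem of \cite{DFM} is statement \eqref{extinction} for compactly
supported $\mu$.

\section{A recursion for the averaged solution}\label{S.recursion}

Throughout this section $\theta>0$ is fixed. Stability of the catalyst plays no
role yet.

\subsection{A linear bound for a fixed catalyst}

\begin{lemma}[linear bound]\label{L.linear}
Let $\psi$ be tempered and $u=u^\psi_\theta$. For all $\lambda>0$, $s,t\ge0$ and
$a\in\R$,
\begin{equation}\label{linear}
u(s+t,a)\le\frac\lambda4+\Pi_a\Big[\ee^{-\lambda K_s}\,u(t,W_s)\Big].
\end{equation}
\end{lemma}

\begin{proof}
Put $Y_r:=u(s+t-r,W_r)$, and let $\tau\le s$ be a stopping time. Equation
\eqref{logL} and the strong Markov property give
\[
\Pi_a\int_0^{s+t}K(\dd r)\,Y_r^2=\theta-u(s+t,a),\qquad
\Pi_a\Big\{\int_\tau^{s+t}K(\dd r)\,Y_r^2\;\Big|\;\mathcal F_\tau\Big\}
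=\theta-Y_\tau .
\]
All these quantities lie in $[0,\theta]$, and subtraction yields
\begin{equation}\label{stopped}
u(s+t,a)=\Pi_a\Big[Y_\tau-\int_0^\tau K(\dd r)\,Y_r^2\Big].
\end{equation}
Take $\tau=\tau_k:=s\wedge\inf\{r:K_r\ge k\}$ and integrate over $k>0$ against
the probability density $\lambda\ee^{-\lambda k}$. Path by path,
\begin{align*}
\int_0^\infty\dd k\;\lambda\ee^{-\lambda k}\,Y_{\tau_k}
&=\ee^{-\lambda K_s}Y_s+\int_0^sK(\dd r)\,\lambda\ee^{-\lambda K_r}Y_r\,,\\
\int_0^\infty\dd k\;\lambda\ee^{-\lambda k}\int_0^{\tau_k}K(\dd r)\,Y_r^2
&=\int_0^sK(\dd r)\,\ee^{-\lambda K_r}Y_r^2\,.
\end{align*}
In the first line we used $\tau_k=s$ for $k>K_s$, and substituted $k=K_r$ on the
remaining range. The second line is Fubini's theorem, since for $r<s$ we have
$r<\tau_k$ if and only if $K_r<k$. Thus
\begin{equation}\label{FK}
u(s+t,a)=\Pi_a\Big[\ee^{-\lambda K_s}\,u(t,W_s)
+\int_0^sK(\dd r)\,\ee^{-\lambda K_r}\,Y_r(\lambda-Y_r)\Big].
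\end{equation}
Now $Y_r(\lambda-Y_r)\le\lambda^2/4$ and
$\int_0^sK(\dd r)\,\ee^{-\lambda K_r}\le1/\lambda$, which proves \eqref{linear}.
\end{proof}

\begin{remark}[measurability]\label{R.measurable}
For $t=0$ and $\lambda=\theta$, identity \eqref{FK} reads $u=\Phi u$, where
\[
\Phi f(s,a):=\Pi_a\Big[\theta\ee^{-\theta K_s}
+\int_0^sK(\dd r)\,\ee^{-\theta K_r}\,\big(f(\theta-f)\big)(s-r,W_r)\Big].
\]
The iterates $\Phi^n0$ take values in $[0,\theta]$, and they are measurable in
$(\psi,s,a)$ by \eqref{K}. On $[0,\theta]$ the map $y\mapsto y(\theta-y)$ has
Lipschitz constant $\theta$. Induction on $n$, with the strong Markov property
at the times $\tau_k$, therefore gives
\[
|\Phi^n0-u|(s,a)\le\theta\,\Pi_a\Big[\ee^{-\theta K_s}
\sum_{j\ge n}\frac{(\theta K_s)^j}{j!}\Big].
\]
The right side tends to $0$ by bounded convergence, so $u$ is jointly measurable
as well.\hfill$\Diamond$
\end{remark}

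\subsection{Averaging over the catalyst}

Let $(\Gamma,\bP)$ be any stationary, almost surely tempered random measure on
$\R$. Set
\begin{equation}\label{mg}
m_\theta(t):=\bP\,u^\Gamma_\theta(t,a),\qquad
g(h):=\bP\,\frac1{h\,\Gamma([0,h])}\,,\qquad t\ge0,\ h>0 .
\end{equation}
By \eqref{shift} and stationarity, $m_\theta(t)$ does not depend on $a$. From
\eqref{survival}, bounded convergence and $1-\ee^{-x}\le x$ we get
\begin{equation}\label{annealed}
\bP\,P^\Gamma_\mu(X_t\ne0)\le\|\mu\|\,\sup_{\theta>0}m_\theta(t).
\end{equation}

\begin{proposition}[averaged recursion]\label{P.recursion}
For each $\varepsilon>0$ there is a $\delta>0$, depending only on $\varepsilon$,
such that
\begin{equation}\label{recursion}
m_\theta(s+t)\le g(\delta\sqrt s\,)+\varepsilon\,m_\theta(t),
\qquad s>0,\ t\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
$1^\circ$ (\emph{choice of} $\delta$)\quad For $\delta,s>0$, put
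\[
h:=\delta\sqrt s,\qquad\xi:=\frac1h\,\min_{0\le b\le h}L_s(b).
\]
By (L3), under $\Pi_0$ the variable $\xi$ has the law of
$\delta^{-1}\min_{0\le b\le\delta}L_1(b)$, whatever $s$ is. By (L1) and (L2),
the latter tends to infinity almost surely as $\delta\downarrow0$. Fix $\delta$
so small that $\Pi_0\,\ee^{-\xi}\le\varepsilon$.

\smallskip\noindent
$2^\circ$ (\emph{choice of} $\lambda$)\quad We may assume $g(h)<\infty$, so that
$0<\Gamma([0,h])<\infty$ almost surely. Given $\Gamma$, take
\[
\lambda:=\frac1{h\,\Gamma([0,h])}\,.
\]
Restricting the integral in \eqref{K} to $[0,h]$ shows that
$\lambda K_s\ge\xi$. Hence, by Lemma~\ref{L.linear},
\[
u^\Gamma_\theta(s+t,0)\le\lambda
+\Pi_0\Big[\ee^{-\xi}\,u^\Gamma_\theta(t,W_s)\Big].
\]

\noindent
$3^\circ$ (\emph{averaging})\quad The pair $(\xi,W_s)$ is a function of the
Brownian path alone, and $\bP\,u^\Gamma_\theta(t,a)=m_\theta(t)$ for every $a$.
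Integrating the last inequality with respect to $\bP$ and using Fubini's
theorem, we obtain
\[
m_\theta(s+t)\le g(h)+m_\theta(t)\,\Pi_0\,\ee^{-\xi}
\le g(h)+\varepsilon\,m_\theta(t).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{T.main}}\label{S.proof}

Let $\Gamma$ be the stable catalyst. Since $1/x=\int_0^\infty\dd z\,\ee^{-zx}$,
formula \eqref{stable} gives
\[
g(h)=\frac1h\int_0^\infty\dd z\;\ee^{-\kappa hz^\gamma}=c_0\,h^{-2\eta},
\qquad\text{where}\quad c_0:=\int_0^\infty\dd z\;\ee^{-\kappa z^\gamma}<\infty .
\]
Apply Proposition~\ref{P.recursion} with $\varepsilon:=2^{-\eta-1}$ and with
both times equal to $t/2$. With $c_1:=2^\eta c_0\,\delta^{-2\eta}$, which does
not depend on $\theta$, we get
\[
m_\theta(t)\le c_1\,t^{-\eta}+2^{-\eta-1}\,m_\theta(t/2),\qquad t>0 .
\]
Iterating $n$ times and using $m_\theta\le\theta$,
\[
m_\theta(t)\le c_1\,t^{-\eta}\sum_{j=0}^{n-1}2^{-j}+2^{-n(\eta+1)}\,\theta .
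\]
Let $n\uparrow\infty$. Then $m_\theta(t)\le2c_1t^{-\eta}$ for every $\theta$,
and \eqref{rate} follows from \eqref{annealed}, with $C=2c_1$.

By \eqref{rate}, the random variable $\inf_{n\ge1}P^\Gamma_\mu(X_n\ne0)$ has
$\bP$-expectation zero, so it vanishes for $\bP$-almost all $\Gamma$. It is an
upper bound for $P^\Gamma_\mu(X_t\ne0\text{ for all }t)$. This proves
\eqref{extinction}.\qed

\section{Two further catalysts}\label{S.further}

The recursion tolerates a much faster growth of $g$ at the origin than occurs in
the stable case.

\begin{corollary}[extinction criterion]\label{C.criterion}
Let $\Gamma$ be stationary and almost surely tempered. Suppose that for some
$c>0$ and $0<\rho<2$,
\begin{equation}\label{growth}
g(h)\le\exp\big[c\,h^{-\rho}\big],\qquad0<h\le1 .
\end{equation}
Then \eqref{extinction} holds for each $\mu\in\Mf$ and $\bP$-almost all
$\Gamma$.
\end{corollary}

\begin{proof}
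Let $\delta$ belong to $\varepsilon=\frac12$ in Proposition~\ref{P.recursion},
and fix $\sigma\in(1,2/\rho)$. For $A\ge1$, put
$s_n:=(A/\delta)^2n^{-\sigma}$ and $t_n:=\sum_{j\ge n}s_j<\infty$. Then
$m_\theta(t_n)\le g(An^{-\sigma/2})+\frac12m_\theta(t_{n+1})$. Since
$m_\theta\le\theta$ and $h\mapsto hg(h)$ is non-increasing, iteration gives
\[
m_\theta(t_1)\le\sum_{n\ge1}2^{1-n}g(An^{-\sigma/2})
\le\frac1A\sum_{n\ge1}2^{1-n}\exp\big[c\,n^{\sigma\rho/2}\big].
\]
The last series converges and depends on neither $\theta$ nor $A$. Use
\eqref{annealed} at time $t_1$, and let $A\uparrow\infty$ along the integers.
\end{proof}

\subsection{A catalyst of index zero}

Subsection 2.4 of the preprint of \cite{DFM} asks about boundary cases with
$\gamma=0$, without specifying them. Here is one natural family. Let
$\Gamma=\sum_i\alpha_i\delta_{b_i}$, where the pairs $(\alpha_i,b_i)$ form a
Poisson point process on $(0,1)\times\R$ with intensity
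$\nu(\dd\alpha)\,\dd b$, and
\[
\nu\big((\ee^{-y},1)\big)=y^\beta,\qquad y>0,
\]
for some $\beta>1$. So the density of atoms heavier than $\alpha$ grows only
like a power of $\log(1/\alpha)$ as $\alpha\downarrow0$. This catalyst is
stationary, and it is tempered because $\bP\,\Gamma([0,1])<\infty$.

If $\Gamma([0,h])\le\ee^{-y}$, then $[0,h]$ contains no atom heavier than
$\ee^{-y}$, an event of probability $\exp[-hy^\beta]$. Therefore
\[
h\,g(h)\le1+\int_0^\infty\dd y\;\exp\big[y-hy^\beta\big]\le1+\ee^{y_0},
\qquad y_0:=(2/h)^{1/(\beta-1)},
\]
since the integrand is at most $\ee^{y}$ for $y\le y_0$ and at most $\ee^{-y}$
for $y\ge y_0$. This is \eqref{growth} with $\rho=1/(\beta-1)$. Hence
\emph{finite time extinction holds for all} $\beta>3/2$. We do not claim that
this range is optimal.

\subsection{The parabolic catalyst}

For a deterministic tempered catalyst $\psi$, replace the averages in \eqref{mg}
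by suprema:
\[
m_\theta(t):=\sup_{a\in\R}u^\psi_\theta(t,a),\qquad
g(h):=\sup_{a\in\R}\frac1{h\,\psi([a,a+h])}\,.
\]
Steps $1^\circ$ and $2^\circ$ in the proof of Proposition~\ref{P.recursion},
applied to each shift of $\psi$, again give \eqref{recursion}. Also
\eqref{annealed} holds with $\bP$ omitted. So Corollary~\ref{C.criterion} and
its proof carry over.

Now take $\psi(\dd b)=(|b|^q\wedge1)\,\dd b$ with $q>0$, which is Model 3 in the
preprint of \cite{DFM}. At least half of any interval of length $h\le1$ lies
outside $(-h/4,h/4)$, so $g(h)\le2h^{-2}(4/h)^q$. Thus \eqref{growth} holds, and
we recover finite time extinction for this model, for every finite initial
measure.

\begin{thebibliography}{99}
\small

\bibitem{BS}
Y.~Belaud and A.~Shishkov.
Long-time extinction of solutions of some semilinear parabolic equations.
\emph{J. Differential Equations} 238:64--86, 2007. arXiv:0805.2314.

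\bibitem{DF91}
D.~A. Dawson and K.~Fleischmann.
Critical branching in a highly fluctuating random medium.
\emph{Probab. Theory Related Fields} 90:241--274, 1991.

\bibitem{DF97}
D.~A. Dawson and K.~Fleischmann.
A continuous super-Brownian motion in a super-Brownian medium.
\emph{J. Theoret. Probab.} 10:213--276, 1997.

\bibitem{DFMo}
D.~A. Dawson, K.~Fleischmann and P.~M\"orters.
Strong clumping of super-Brownian motion in a stable catalytic medium.
\emph{Ann. Probab.} 30:1990--2045, 2002.

\bibitem{DFM}
D.~A. Dawson, K.~Fleischmann and C.~Mueller.
Finite time extinction of super-Brownian motions with catalysts.
WIAS Preprint 431, 1998. arXiv:math/9809115.
Published as: Finite time extinction of superprocesses with catalysts.
\emph{Ann. Probab.} 28:603--642, 2000.

\bibitem{DLM}
D.~A. Dawson, Y.~Li and C.~Mueller.
The support of measure-valued branching processes in a random environment.
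\emph{Ann. Probab.} 23:1692--1718, 1995.

\bibitem{Dynkin91}
E.~B. Dynkin.
Branching particle systems and superprocesses.
\emph{Ann. Probab.} 19:1157--1194, 1991.

\bibitem{Dynkin94}
E.~B. Dynkin.
\emph{An Introduction to Branching Measure-Valued Processes.}
CRM Monograph Series 6. Amer. Math. Soc., Providence, 1994.

\bibitem{Klenke}
A.~Klenke.
A review on spatial catalytic branching.
In \emph{Stochastic Models}, CMS Conf. Proc. 26. Amer. Math. Soc., Providence,
2000.

\bibitem{KV}
V.~A. Kondratiev and L.~V\'eron.
Asymptotic behaviour of solutions of some nonlinear parabolic or elliptic
equations.
\emph{Asymptotic Anal.} 14:117--156, 1997.

\bibitem{RY}
D.~Revuz and M.~Yor.
\emph{Continuous Martingales and Brownian Motion.}
Springer, Berlin, 1991.

\bibitem{Schied}
A.~Schied.
A control problem with fuel constraint and Dawson--Watanabe superprocesses.
\emph{Ann. Appl. Probab.} 23:2472--2499, 2013. arXiv:1207.5809.

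\end{thebibliography}

\end{document}
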